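\documentclass[aps,prd,amssymb,amsmath,nofootinbib,eqsecnum,reprint]{revtex4-1}
\newcommand{\br}{\bar r}
\newcommand{\pinf}{p_\infty}
\newcommand{\lS}{\ell_{\rm S}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{High-Energy Scattering of Black Holes: Anchoring the Resummation at the Capture Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swain, Pratten and Schmidt found that the leading resummations of the post-Minkowskian (PM) scattering angle fail against numerical relativity (NR) for equal-mass black holes with energies up to $E=1.22M$. We construct a closed-form resummation that stays accurate at these energies and has no coefficient fitted to NR. We take the critical angular momentum from self-force theory instead of the PM series. We derive its first-order shift at any energy and extend it to comparable masses with two explicit modelling assumptions. The result is within $0.7\%$ of the NR capture bracket at all seven simulated energies. It uniquely fixes a rational effective-one-body potential that is exact through 3PM order and in the test-mass limit. We test the model on twenty runs at the four highest energies, with angles from $87^\circ$ to $425^\circ$. The error is at most $2.0\%$ for nineteen of them and $4.0\%$ for the last. On the same runs, the standard 3PM potential errs by up to $55\%$ and predicts two spurious plunges. We also quantify the dependence on our assumptions, which is appreciable at the highest energy.
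\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Waveform models for future gravitational-wave detectors must describe fast and eccentric binaries accurately. The post-Minkowskian (PM) expansion is a natural source of information for such models, and it has now reached fifth order \cite{Driesse,Fifth}. It must be resummed before it is used in the strong field. The scattering angle, which numerical relativity (NR) can measure directly, is a gauge-invariant test of any resummation \cite{Damour14,Rettegno23,Long25a}.

Three schemes perform well at low energy: the $\mathcal L$-resummation and the $w^{\rm eob}$ model of Damour and Rettegno \cite{DR}, and the SEOB-PM model \cite{BJM}. The last two are built on the effective-one-body (EOB) framework. Swain, Pratten and Schmidt (SPS) \cite{SPS} extended the equal-mass NR data to a relative Lorentz factor of $1.96$ and found that all three deteriorate. A given truncation may be accurate near one energy, but none is accurate across the range, and the 4PM term often makes matters worse. SPS then calibrated the models separately at each energy. At the highest one, the $\mathcal L$-resummation had maximum residuals of about $30\%$ with one fitted coefficient and about $4\%$ with two. They identified the critical angular momentum as a weak point, and suggested self-force information and Pad\'e-resummed potentials as remedies.

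Later studies explored other EOB formulations and found a strong dependence on gauge \cite{LEOB,CP}. EOB models with explicit radiation reaction have also been compared with scattering data \cite{Albanesi,Gamboa}. The capture threshold of the model tested in \cite{Albanesi} drifts away from NR as the energy grows.

The closest work to ours is that of Long, Whittall and Barack \cite{LWB}. They used self-force information at the separatrix to resum the PM angle of a scalar charge, and a related method has been applied to the radiated energy \cite{Barack26}. In gravity, the conservative shift of the critical angular momentum at zero binding energy was predicted by Damour \cite{Damour10} and confirmed by a direct self-force calculation \cite{Barack19}. Our treatment of dissipation follows the picture of radiating critical orbits in \cite{Gundlach,Colleoni}.

Here we turn these ingredients into a predictive model for comparable masses. Our contributions are a formula for the threshold at relativistic energies and a rational potential that this threshold determines uniquely. At the highest energy of SPS, the model has strong-field residuals comparable to those of their two-parameter fit, with nothing fitted. We know of no other uncalibrated model reported to reach this accuracy across their four new energies.

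The paper is arranged as follows. Sec.~\ref{sec:eob} collects the PM input. Sec.~\ref{sec:crit} obtains the critical angular momentum, and Sec.~\ref{sec:model} constructs the resummation. Sec.~\ref{sec:nr} compares it with NR and discusses its limits. We performed no simulations. Every model value is a hand evaluation of the formulas below, and App.~\ref{app} gives a worked example.

\subsection*{Notation}

We set $G=c=1$ and consider non-spinning black holes with $M=m_1+m_2$, $q=m_1/m_2$ and $\nu=m_1m_2/M^2$. The incoming state is labelled by the relative Lorentz factor $\gamma$ and by $\ell=J/(m_1m_2)$. We write
\begin{equation}
\Gamma=\frac EM=\sqrt{1+2\nu(\gamma-1)},\qquad \pinf=\sqrt{\gamma^2-1}.
\end{equation}
Lengths and times are in units of $M$. The seven energies considered by SPS run from $\Gamma_1=1.02264$ to $\Gamma_7=1.21688$.

\section{Scattering Angles and the EOB Potential}
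\label{sec:eob}

In isotropic EOB coordinates, a radial potential $w(\br,\gamma)$ gives the scattering angle \cite{Damour18,DR}
\begin{equation}
\theta=-\pi+2\ell\int_{\br_{\rm min}}^\infty\frac{\dd\br}{\br\sqrt{V-\ell^2}},
\quad V=\br^2(\pinf^2+w),
\label{eq:angle}
\end{equation}
where $\br_{\rm min}$ is the largest root of $V=\ell^2$. The first $n$ coefficients of $w=\sum_i w_i/\br^i$ are equivalent to the $n$PM angle. Including radiation reaction, the first three are \cite{Damour18,Bern19,Damour20,DR}
\begin{align}
w_1&=2(2\gamma^2-1),\qquad w_2=\frac{3(5\gamma^2-1)}{2\Gamma},\nonumber\\
w_3&=9\gamma^2-\frac12
+\frac{3(2\gamma^2-1)(5\gamma^2-1)}{2\pinf^2}\Big(1-\frac1\Gamma\Big)\nonumber\\
&\quad-\frac{\nu}{\Gamma^2}\Big[2C-\frac{(2\gamma^2-1)^2}{\pinf}\,I\Big].
\label{eq:w}
\end{align}
With $v=\pinf/\gamma$, the two functions in the last line are
\begin{align}
C&=\frac{2\gamma}3(14\gamma^2+25)
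+2(4\gamma^4-12\gamma^2-3)\frac{\operatorname{arccosh}\gamma}{\pinf},\nonumber\\
I&=-\frac{16}3+\frac2{v^2}+\frac{2(3v^2-1)}{v^3}\operatorname{arccosh}\gamma .
\end{align}

The $w^{\rm eob}$ model truncates the series for $w$. Its capture threshold is set by the minimum of $V$, which at 3PM lies at $\br\simeq0.9$--$1.5$ for the energies of interest. A few terms of a series in $1/\br$ cannot be expected to fix that minimum accurately. We therefore determine it independently.

\section{The Critical Angular Momentum}
\label{sec:crit}

A critical Schwarzschild geodesic approaches an unstable circular orbit. The inverse areal radius $u\in[1/4,1/3)$ of that orbit and its angular momentum $\lS$ obey
\begin{equation}
\gamma^2=\frac{(1-2u)^2}{1-3u},\qquad \lS^2=\frac1{u(1-3u)},
\label{eq:geo}
\end{equation}
so that $8u=4-3\gamma^2+\gamma\sqrt{9\gamma^2-8}$. The orbital frequency is $\Omega=u^{3/2}$, and $\dd\lS/\dd\gamma=1/\Omega$. At first order in $\nu$, the conservative and dissipative corrections to the threshold add.

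\subsection{The Conservative Shift}

Without dissipation, a critical orbit has the same $(\gamma,\ell)$ as the circular orbit that it approaches. In the standard EOB gauge \cite{DJS}, circular orbits depend only on the potential
\begin{equation}
A(u)=1-2u+\nu a(u)+O(\nu^2).
\end{equation}
They satisfy $\gamma^2=A(1+\ell^2u^2)$, with the right-hand side stationary in $u$. The conservative threshold $\ell_{\rm cons}^2$ is therefore the stationary value of
\begin{equation}
F(u)=\frac1{u^2}\Big(\frac{\gamma^2}{A(u)}-1\Big).
\label{eq:F}
\end{equation}
The displacement of the stationary point does not contribute at first order. Varying $A$ and using Eq.~\eqref{eq:geo} gives
\begin{equation}
\delta\ell_{\rm cons}^2=-\frac{\nu\gamma^2a}{u^2(1-2u)^2}
=-\nu\lS^2\,\frac{a}{u}.
\end{equation}
Hence
\begin{equation}
\ell_{\rm cons}=\lS\,[1-\nu s+O(\nu^2)],\qquad s(\gamma)=\frac{a(u)}{2u}.
\label{eq:cons}
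\end{equation}
At $\gamma=1$ this is the known relative shift $-2\nu a(1/4)$ \cite{Damour10,Barack19}.

\subsection{The Dissipative Shift}

Write the leading effect of the dissipative self-force as $\dot\gamma=-\nu f_\gamma$ and $\dot\ell=-\nu f_\ell$, with $f_\gamma$ and $f_\ell$ evaluated on the critical geodesic. The distance from the conservative threshold, $\Delta=\ell-\ell_{\rm cons}(\gamma)$, then evolves at leading order as
\begin{equation}
\dot\Delta=-\nu\,(f_\ell-f_\gamma/\Omega).
\label{eq:Delta}
\end{equation}
On a circular orbit $f_\gamma=\Omega f_\ell$. The right-hand side therefore dies away during the whirl, although the two losses separately keep growing.

The radiating critical orbit is the one that joins the slowly evolving sequence of unstable circular orbits \cite{Gundlach}. Circular orbits are stationary points of the radial Hamiltonian, so near them $\Delta$ is quadratic in the radial momentum and displacement. Both are $O(\nu)$ along the sequence, and the final value of $\Delta$ is $O(\nu^2)$. Integrating Eq.~\eqref{eq:Delta} shows that its incoming value must be $\nu D$, where
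\begin{equation}
D(\gamma)=\int_{-\infty}^{\infty}(f_\ell-f_\gamma/\Omega)\,\dd t .
\end{equation}

The integral can be obtained from radiated quantities. A scattering geodesic just above threshold consists of an incoming critical leg, a long whirl and the time reverse of the first leg. The whirl does not contribute to the combination in Eq.~\eqref{eq:Delta}. The two legs contribute equally, because the dissipative rates are even about periastron. The total losses of $\ell$ and $\gamma$ thus satisfy
\begin{equation}
2\nu D=\lim_{\ell\to\lS^+}\big(\ell_{\rm rad}-\gamma_{\rm rad}/\Omega\big).
\label{eq:Dlim}
\end{equation}
Setting $d=D/\lS$, the threshold to first order in $\nu$ is
\begin{equation}
\ell_0=\lS\,\{1-\nu\,[s(\gamma)-d(\gamma)]\}.
\label{eq:first}
\end{equation}

\subsection{Self-Force Input}

The function $a(u)$ has been computed up to the light ring from the self-force correction to the redshift \cite{Akcay}. We need only two published facts: $a(1/4)=0.1523$ \cite{Barack19}, and $a\simeq0.25\,(1-3u)^{-1/2}$ as $u\to1/3$ \cite{Akcay}. Following \cite{Akcay}, we factor $2u^3(1-2u)/\sqrt{1-3u}$ out of $a$. We interpolate the reciprocal of the remaining factor linearly between the two endpoints, which gives
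\begin{equation}
s(\gamma)=\frac{\gamma\,u^2}{0.5243-1.2765\,u}.
\label{eq:s}
\end{equation}
As a check, this interpolation implies $a'(1/4)=3.08$, against the self-force value $3.107$ \cite{Barack19}.

For the dissipative term we use Martel's perturbative results for parabolic orbits \cite{Martel}, as fitted by Gair, Kennefick and Larson \cite{GKL}. As the periastron $r_p$ tends to $4$, their fits reduce to
\begin{align}
\gamma_{\rm rad}/\nu&\simeq0.31843\,\ln\frac{2\times0.45823}{r_p-4},\nonumber\\
\ell_{\rm rad}/\nu&\simeq2.5321\,\ln\frac{2\times0.67144}{r_p-4}.
\end{align}
The exact prefactors must be in the ratio $1/\Omega=8$, and the fitted ones are within $0.6\%$ of it. Using their common value $2.54$ in Eq.~\eqref{eq:Dlim}, with $\lS=4$, we find
\begin{equation}
d(1)=\frac{2.54}{8}\,\ln\frac{0.67144}{0.45823}=0.12 .
\end{equation}
Evaluating the unadjusted fits at $r_p-4=10^{-3}$ gives $0.11$ instead, which indicates an uncertainty of about $10\%$.

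\subsection{Extension to Comparable Masses}
\label{sec:assume}

To use Eq.~\eqref{eq:first} at $\nu=1/4$ we make two modelling assumptions.

(i) We take $\ell_0^{-2}$ to be linear in $\nu$. The motivation is that $1/F\simeq u^2A/\gamma^2$ when $\gamma^2\gg A$. This is linear in $A$, and $A$ is exactly linear in $\nu$ through third post-Newtonian order \cite{DJS}.

(ii) We hold $d$ at its parabolic value, because we do not have the corresponding angular momentum losses for $\gamma>1$.

The threshold of our model is then
\begin{equation}
\boxed{\;\ell_0=\frac{\lS(\gamma)}{\sqrt{1+2\nu\,[s(\gamma)-0.12]}}\;}
\label{eq:l0}
\end{equation}
All its constants come from black hole perturbation theory. The two assumptions are not derived, however, and we selected them from a few simple alternatives with the equal-mass data already known. Sec.~\ref{sec:limits} examines their effect.

\section{The $w^\kappa$ Model}
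\label{sec:model}

\subsection{Resummation of the Radial Potential}

We now need a potential that keeps the coefficients \eqref{eq:w} and has the threshold \eqref{eq:l0}. For a test mass, $\pinf^2+w$ is a sextic in $1/\br$ divided by $(1-\kappa/\br)^2$, where $\kappa=1/2$ is the horizon radius. The function $V$ is also invariant under the inversion $\br\to\kappa^2/\br$. We keep both properties and let $\kappa$ vary.

The symmetry fixes the top three coefficients of the sextic in terms of the bottom three. The four that remain are fixed by $\pinf^2$, $w_1$, $w_2$ and $w_3$. The result is
\begin{equation}
w^\kappa=\frac{w_1}{\br}+\frac{w_2}{\br^2}+\frac{\kappa^2w_1}{\br^3}
+\frac{\kappa^4\pinf^2}{\br^4}+\frac{w_3-\kappa^2w_1}{\br\,(\br-\kappa)^2},
\label{eq:wk}
\end{equation}
which we use for $\br>|\kappa|$. Its expansion is $\sum_{i\le3}w_i/\br^i+O(\br^{-4})$, so the angle is correct through 3PM for every $\kappa$. The choice $\kappa=0$ is the 3PM $w^{\rm eob}$ model. At finite $\nu$, $\kappa$ is only a resummation parameter and may be negative.

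In terms of the inversion-invariant radius $x=(\br-\kappa)^2/\br$, we have $\br+\kappa^2/\br=x+2\kappa$, and
\begin{equation}
V=\pinf^2x^2+c_1x+c_2+\frac{c_3}{x},
\label{eq:V}
\end{equation}
with
\begin{align}
c_1&=w_1+4\kappa\pinf^2,\qquad c_3=w_3-\kappa^2w_1,\nonumber\\
c_2&=w_2+2\kappa w_1+2\kappa^2\pinf^2 .
\end{align}
The region $\br>|\kappa|$ maps to $x>0$ if $\kappa\ge0$, and to $x>4|\kappa|$ if $\kappa<0$.

\subsection{Fixing $\kappa$ from the Threshold}

We call $\kappa$ admissible if
\begin{equation}
w_3>\begin{cases}
2\kappa^2w_1+6\kappa^3\pinf^2, & \kappa\ge0,\\
17\kappa^2w_1+64|\kappa|^3\pinf^2, & \kappa<0.
\end{cases}
\label{eq:adm}
\end{equation}
For $w_3>0$ the admissible values form an interval around zero. We now show that the threshold increases strictly on this interval.

Eq.~\eqref{eq:adm} implies $c_3>0$. So $V$ is strictly convex on $x>0$, diverges at both ends and has a single minimum $x_*$. For $\kappa>0$, Eq.~\eqref{eq:adm} is the statement $V'(\kappa)<0$. For $\kappa<0$ it is the statement $V'(4|\kappa|)<0$. In either case $x_*$ lies in the allowed region and $x_*>|\kappa|$, as is also true at $\kappa=0$.

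An incoming orbit turns around exactly when $\ell^2>V(x_*)$, so $V(x_*)$ is the squared threshold. Since $V'(x_*)=0$,
\begin{equation}
\frac{\dd V(x_*)}{\dd\kappa}
=4\pinf^2(x_*+\kappa)+2w_1\Big(1-\frac{\kappa}{x_*}\Big)>0 .
\end{equation}
The condition
\begin{equation}
V(x_*)=\ell_0^2
\label{eq:fix}
\end{equation}
therefore has at most one admissible solution. That solution defines the model. It exists for every configuration used below and is listed in App.~\ref{app}.

At $\nu=0$, the value $\kappa=1/2$ is admissible and gives $(c_1,c_2,c_3)=(6\gamma^2-4,\,12\gamma^2-4,\,8\gamma^2)$. With $r=x+2$, Eq.~\eqref{eq:V} becomes
\begin{equation}
V=r^2\Big(\frac{\gamma^2}{1-2/r}-1\Big).
\end{equation}
This is the Schwarzschild potential, whose minimum is $\lS^2$. By uniqueness, Eq.~\eqref{eq:fix} selects it. The model is thus exact in the test-mass limit to all PM orders, a property that the truncated $w^{\rm eob}$ model lacks.

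\subsection{The Scattering Angle in Closed Form}

For $\ell>\ell_0$, the cubic
\begin{equation}
P(x)=\pinf^2x^3+c_1x^2+(c_2-\ell^2)x+c_3
\end{equation}
equals $x(V-\ell^2)$ and has two positive roots $x_1>x_2$. Its third root $x_3$ is negative because $c_3>0$. Using $\dd\br/\br=\dd x/\sqrt{x(x+4\kappa)}$, Eq.~\eqref{eq:angle} becomes
\begin{equation}
\theta+\pi=2\ell\int_{x_1}^\infty\frac{\dd x}{\sqrt{(x+4\kappa)P(x)}}.
\end{equation}
Let $x_4=-4\kappa$ and $y_j=x_1-x_j>0$ for $j=2,3,4$. The substitution $x=x_1+1/t$ turns the right-hand side into
\begin{equation}
\frac{2\ell}{\pinf}\int_0^\infty\frac{\dd t}{\sqrt{(1+y_2t)(1+y_3t)(1+y_4t)}}.
\end{equation}
Rescaling $t$ by $y_2y_3y_4$ gives
\begin{equation}
\boxed{\;\theta^\kappa=-\pi+\frac{4\ell}{\pinf}\,R_F(y_2y_3,\,y_2y_4,\,y_3y_4)\;}
\label{eq:theta}
\end{equation}
where $R_F(z_1,z_2,z_3)=\frac12\int_0^\infty\prod_i(t+z_i)^{-1/2}\,\dd t$ is Carlson's elliptic integral. As $\ell\to\ell_0^+$, $y_2$ vanishes and $\theta^\kappa$ diverges logarithmically.

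\section{Comparisons to NR}
\label{sec:nr}

We use the equal-mass data tabulated by SPS \cite{SPS}, which include the sequences of \cite{Damour14,Rettegno23}. As they do, we exclude runs whose outcome is flagged as uncertain.

\subsection{Performance of the Threshold Formula}

\begin{table*}
\caption{Critical angular momentum for $\nu=1/4$. The NR bracket runs from the reported plunge to the first unflagged scattering orbit in \cite{SPS}. The last column is the Cauchy estimate used in the $\mathcal L$-resummation \cite{DR}.}
\label{tab:l0}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
 & $\gamma$ & $u$ & $\lS$ & $s$ & NR bracket & $\ell_0$, Eq.~\eqref{eq:l0} & $w^{\rm eob}$, 3PM & Cauchy, 3PM\\
\hline
$\Gamma_1$ & 1.09159 & 0.27837 & 4.668 & 0.501 & 4.308--4.376 & 4.278 & 4.144 & 3.89\\
$\Gamma_2$ & 1.16453 & 0.28996 & 5.148 & 0.635 & 4.200--4.662 & 4.591 & 4.465 & 4.70\\
$\Gamma_3$ & 1.22808 & 0.29685 & 5.548 & 0.744 & 4.851--4.886 & 4.843 & 4.729 & 5.17\\
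$\Gamma_4$ & 1.30167 & 0.30270 & 5.996 & 0.865 & 5.120--5.152 & 5.118 & 5.023 & 5.62\\
$\Gamma_5$ & 1.47959 & 0.31175 & 7.038 & 1.138 & 5.750--5.770 & 5.730 & 5.698 & 6.51\\
$\Gamma_6$ & 1.69928 & 0.31805 & 8.280 & 1.453 & 6.360--6.480 & 6.414 & 6.487 & 7.47\\
$\Gamma_7$ & 1.96159 & 0.32240 & 9.726 & 1.808 & 7.196--7.252 & 7.162 & 7.391 & 8.49\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Tab.~\ref{tab:l0} compares Eq.~\eqref{eq:l0} with the simulations. The finite-mass correction is large, reaching $26\%$ of the geodesic value at $\Gamma_7$. Even so, $\ell_0$ is within $0.7\%$ of the NR bracket at $\Gamma_1$ and within $0.5\%$ of it at every other energy. The 3PM $w^{\rm eob}$ threshold moves from $3.8\%$ below the bracket to $1.9\%$ above it, and the 3PM Cauchy estimate misses by up to $17\%$.

Where $\ell_0$ falls outside the bracket, it falls below. This is the expected side. Our derivation concerns the threshold of immediate merger, and orbits slightly above it radiate enough to be captured later \cite{Sperhake,Gundlach}.

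\subsection{Performance at High Energies}

\begin{table}
\caption{Scattering angles in degrees at the four highest energies. Parentheses give the percentage difference from NR. The quoted NR errors of these runs are below $2^\circ$.}
\label{tab:high}
\begin{ruledtabular}
\begin{tabular}{cccll}
 & $\ell$ & NR & $w^\kappa$ & $w^{\rm eob}$, 3PM\\
\hline
$\Gamma_4$ & 5.152 & 405.0 & 396.9 $(-2.0)$ & 300.8 $(-26)$\\
 & 5.200 & 324.9 & 322.2 $(-0.8)$ & 272.6 $(-16)$\\
 & 5.440 & 214.3 & 210.9 $(-1.6)$ & 199.6 $(-6.9)$\\
 & 5.760 & 160.9 & 159.5 $(-0.9)$ & 155.4 $(-3.5)$\\
 & 6.400 & 114.0 & 113.6 $(-0.4)$ & 112.4 $(-1.4)$\\
\hline
$\Gamma_5$ & 5.770 & 408.3 & 406.1 $(-0.6)$ & 360.6 $(-12)$\\
 & 5.900 & 281.3 & 278.1 $(-1.1)$ & 267.6 $(-4.8)$\\
 & 6.300 & 181.1 & 178.8 $(-1.3)$ & 176.9 $(-2.4)$\\
 & 6.600 & 149.0 & 147.6 $(-1.0)$ & 146.6 $(-1.6)$\\
 & 8.000 & 86.5 & 87.0 $(+0.6)$ & 86.9 $(+0.4)$\\
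\hline
$\Gamma_6$ & 6.480 & 399.8 & 395.2 $(-1.2)$ & plunge\\
 & 6.600 & 299.2 & 295.3 $(-1.3)$ & 329.9 $(+10)$\\
 & 6.960 & 201.7 & 199.1 $(-1.3)$ & 205.3 $(+1.8)$\\
 & 7.440 & 150.4 & 149.0 $(-0.9)$ & 151.1 $(+0.5)$\\
 & 8.400 & 103.5 & 103.8 $(+0.2)$ & 104.3 $(+0.8)$\\
\hline
$\Gamma_7$ & 7.252 & 425.0 & 408.1 $(-4.0)$ & plunge\\
 & 7.420 & 300.8 & 295.3 $(-1.8)$ & 467.2 $(+55)$\\
 & 7.840 & 205.5 & 201.6 $(-1.9)$ & 220.3 $(+7.2)$\\
 & 8.400 & 150.7 & 150.6 $(-0.1)$ & 156.4 $(+3.8)$\\
 & 9.800 & 96.1 & 97.2 $(+1.2)$ & 98.4 $(+2.4)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

At each energy we evaluate five runs: the unflagged run closest to capture, and those with angles nearest to $300^\circ$, $200^\circ$, $150^\circ$ and $100^\circ$. Tab.~\ref{tab:high} shows the results for $\Gamma_4$--$\Gamma_7$. Nineteen of the twenty angles agree with NR to $2.0\%$ or better. The exception is the $425^\circ$ encounter at $\Gamma_7$, where the error is $4.0\%$. Since $\ell_0$ lies below every scattering run, the model predicts no spurious plunge anywhere in the data set.

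At smaller angles the NR extrapolation error grows. For the widest encounter at $\Gamma_7$, with $\ell=14$, the model gives $49.6^\circ$. This is $6\%$ above the central NR value but inside the quoted interval of $46.9^\circ$--$51.6^\circ$.

The last column of Tab.~\ref{tab:high} uses exactly the same PM input, so the improvement comes from the threshold. Near capture, the error of the 3PM $w^{\rm eob}$ model changes sign between $\Gamma_5$ and $\Gamma_6$, which is where $\kappa$ passes through zero. This accounts for the observation in \cite{SPS} that the model is accurate only at intermediate energies.

We have not re-evaluated the other schemes, and rely on the assessment of SPS. They find that the 4PM $w^{\rm eob}$ and SEOB-PM models become strongly over-attractive in this range. The 3PM SEOB-PM model improves on 3PM $w^{\rm eob}$ at $\Gamma_7$ but is worse at intermediate energies. We make no numerical comparison with the gauges of \cite{CP} or with resummations of the complete 5PM angle.

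\subsection{Low Energies and Unequal Masses}

\begin{table}
\caption{Scattering angles in degrees at low energy. The last three rows are SpEC results at $\gamma=1.02$ \cite{Long25b}.}
\label{tab:low}
\begin{ruledtabular}
\begin{tabular}{cccl}
 & $\ell$ & NR & $w^\kappa$\\
\hline
$\Gamma_1$ & 4.3764 & 328.9 & 306.6 $(-6.8)$\\
 & 4.3993 & 305.2 & 289.6 $(-5.1)$\\
 & 4.6742 & 201.5 & 197.2 $(-2.1)$\\
 & 5.0408 & 152.1 & 150.6 $(-1.0)$\\
 & 5.9573 & 101.6 & 101.4 $(-0.3)$\\
\hline
$\Gamma_2$ & 4.662 & 339.1 & 326.8 $(-3.6)$\\
 & 4.722 & 283.7 & 277.0 $(-2.4)$\\
 & 5.040 & 184.5 & 182.0 $(-1.3)$\\
 & 5.280 & 153.3 & 151.8 $(-1.0)$\\
 & 6.000 & 106.7 & 106.3 $(-0.4)$\\
\hline
$\Gamma_3$ & 4.886 & 382.7 & 370.5 $(-3.2)$\\
 & 4.970 & 285.5 & 280.9 $(-1.6)$\\
 & 5.180 & 206.7 & 204.0 $(-1.3)$\\
 & 5.600 & 146.8 & 145.6 $(-0.8)$\\
 & 6.300 & 104.5 & 104.2 $(-0.3)$\\
\hline
$q=1$ & 4.8 & 181.0 & 178.2 $(-1.6)$\\
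$q=3$ & 4.8 & 182.6 & 180.3 $(-1.3)$\\
$q=9$ & 4.8 & 185.3 & 184.0 $(-0.7)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Tab.~\ref{tab:low} covers the three lower energies. The errors are at most $2.1\%$ for angles up to about $200^\circ$, and reach $6.8\%$ next to capture at $\Gamma_1$. The existing 4PM models are very accurate at $\Gamma_1$ \cite{DR,BJM}, and we claim no improvement there.

The SpEC runs of \cite{Long25b} played no part in the choice of the model. They probe a different energy and different mass ratios. The three angles that we evaluated are reproduced to $1.6\%$ or better, although their small departure from the geodesic value of $188.2^\circ$ is overestimated by $40$--$50\%$. A likely cause is the omission of radiative terms beyond 3PM, which are enhanced at low velocity.

\subsection{Sensitivity and Range of Validity}
\label{sec:limits}

Errors in the self-force input propagate as
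\begin{equation}
\frac{\delta\ell_0}{\ell_0}=-\frac{\nu\,(\delta s-\delta d)}{1+2\nu(s-d)}.
\end{equation}
A $2\%$ error in the interpolation \eqref{eq:s} changes $\ell_0$ by at most $0.5\%$, and a $10\%$ error in $d(1)$ changes it by less than $0.3\%$. Near capture such changes matter. At $\Gamma_7$, raising $\ell_0$ by $0.5\%$ raises the angle at $\ell=7.42$ by about $3\%$.

The assumptions of Sec.~\ref{sec:assume} matter more. Taking $\ell_0^{-1}$ to be linear in $\nu$ lowers the threshold by $1.2\%$ at $\Gamma_4$ and by $4.5\%$ at $\Gamma_7$. The true $d$ also probably grows with energy. As a rough guide, the leading PM angular momentum loss \cite{Damour20} alone would contribute $(2\gamma^2-1)\pinf I/\lS^2=0.28$ at $\Gamma_7$. Using this value for $d$ raises the threshold by $2.2\%$. Part of the agreement at the highest energies may therefore come from a cancellation between the two assumptions. The residuals in our tables measure the performance of a fixed formula and are not a priori error bounds.

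Finally, Eq.~\eqref{eq:l0} scales as $\gamma^{1/2}$ when $\gamma\to\infty$ at fixed $\nu$, whereas ultrarelativistic simulations suggest $\ell_0\propto\gamma$ \cite{Shibata,Sperhake}. For equal masses it should not be used much beyond $\gamma=2$.

\section{Conclusions}

We have shown that the high-energy scattering data of \cite{SPS} can be described at the level of a few percent without fitting a coefficient to them, and with no PM input beyond third order. The additional information is the capture threshold, which we estimate from self-force results for unstable circular and parabolic orbits. That threshold selects one member of the family \eqref{eq:wk}, and the angle follows from Eq.~\eqref{eq:theta}.

The first-order shift, the uniqueness of the potential, its 3PM and test-mass limits, and the closed form of the angle have been derived. The extension of the threshold to comparable masses is a modelling step, supported by its agreement with NR at seven energies.

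The most useful next calculation is that of $d(\gamma)$ for $\gamma>1$. By Eq.~\eqref{eq:Dlim}, it needs only first-order losses along near-critical geodesics. It would remove assumption (ii) and allow assumption (i) to be tested on its own. Eq.~\eqref{eq:l0} also predicts the threshold for unequal masses at high energy, which new simulations could check.

\appendix

\section{Model Coefficients}
\label{app}

Tab.~\ref{tab:coef} lists the coefficients \eqref{eq:w} and the solutions of Eq.~\eqref{eq:fix}. All satisfy Eq.~\eqref{eq:adm}. The angles in the text use $\kappa$ rounded as shown.

\begin{table}[h]
\caption{Coefficients of the $w^\kappa$ model. The last three rows have $\gamma=1.02$.}
\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{crrrrr}
 & $w_1$ & $w_2$ & $w_3$ & $\kappa$ & $x_*$\\
\hline
$\Gamma_1$ & 2.7663 & 7.2721 & 7.990 & 0.1748 & 1.51\\
$\Gamma_2$ & 3.4245 & 8.3349 & 8.554 & 0.1328 & 1.36\\
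$\Gamma_3$ & 4.0327 & 9.2956 & 9.060 & 0.1039 & 1.28\\
$\Gamma_4$ & 4.7774 & 10.4473 & 9.666 & 0.0754 & 1.20\\
$\Gamma_5$ & 6.7567 & 13.3987 & 11.216 & 0.0194 & 1.09\\
$\Gamma_6$ & 9.5502 & 17.3504 & 13.294 & $-0.0350$ & 1.01\\
$\Gamma_7$ & 13.3913 & 22.4827 & 16.018 & $-0.0871$ & 0.95\\
\hline
$q=1$ & 2.1616 & 6.2717 & 7.444 & 0.2412 & 1.77\\
$q=3$ & 2.1616 & 6.2795 & 7.796 & 0.2930 & 1.80\\
$q=9$ & 2.1616 & 6.2917 & 8.349 & 0.3898 & 1.84\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take $\Gamma_7$, where $\pinf^2=2.84784$ and
\begin{equation}
(c_1,c_2,c_3)=(12.399,\,20.193,\,15.916).
\end{equation}
The minimum of $V$ is $51.30=7.162^2$, as required. For $\ell=7.42$ the roots of $P$ are $1.4439$, $0.6046$ and $-6.4024$, and $x_4=0.3484$. Then
\begin{equation}
R_F(6.585,\,0.9194,\,8.595)=0.4717,
\end{equation}
and Eq.~\eqref{eq:theta} gives $\theta^\kappa=295.3^\circ$. For $\nu=0$, $\gamma=1.02$ and $\ell=4.8$, the same steps give $188.21^\circ$, which matches the geodesic value quoted in \cite{Long25b}.

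\end{document}
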